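\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bq}{{\bf q}}
\newcommand{\be}{{\bf e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{exam}{Example}

\def\qed{~\vrule height8pt width 5pt depth -1pt\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}
\begin{center}
{\bf\large A Skolem-Mahler-Lech theorem for\\[1mm] finitely generated groups of automorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
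\end{center}

\begin{abstract}
Bell proved that, in characteristic $0$, the times at which the orbit of a point under an automorphism of an affine variety meets a subvariety form a finite union of cosets of subgroups of $\ZZ$. We extend this from $\ZZ$ to an arbitrary finitely generated group $\Gamma$ acting on a variety. The set of $g\in\Gamma$ that send a given point into a given subvariety is the union of finitely many cosets and a set which a symmetric random walk on $\Gamma$ occupies at time $N$ with probability $O(N^{-3/4})$. The exponent $3/4$ is best possible, and for $\Gamma=\ZZ$ the statement is Bell's theorem. We also show that, apart from a set of probability $O(N^{-A})$ for every $A$, the return set is pulled back from a virtually nilpotent quotient of $\Gamma$.
\end{abstract}
key words: automorphism groups, Skolem-Mahler-Lech theorem, random walks\\
Primary classification: 37P55\\
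Secondary classification: 11D45, 11D88, 14R20, 60B15

\section{Introduction}

According to the Skolem-Mahler-Lech theorem \cite{Lech}, the zeros of a linear recurrence over a field of characteristic $0$ form finitely many arithmetic progressions together with a finite set. Bell \cite{Bell} showed that linearity is not needed.

\begin{thm}\label{thm:bell} (Bell)
Let $\sigma$ be an automorphism of an affine variety $Y$ in characteristic $0$, let $\bq\in Y$, and let $X\subseteq Y$ be a subvariety. Then $\{m\in\ZZ~|~\sigma^m(\bq)\in X\}$ consists of finitely many two-sided arithmetic progressions and finitely many further integers.
\end{thm}

Bell, Ghioca and Tucker \cite{BGT} extended this to \'etale endomorphisms of quasi-projective varieties, and uniform and quantitative versions are given in \cite{BGS}, \cite{OS}. The statement for an arbitrary endomorphism is the dynamical Mordell-Lang conjecture; see \cite{Xie}, \cite{XYZ} for some known cases. All of these results concern the iterates of one map.

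In this paper we replace the single automorphism by a finitely generated group $\Gamma$ and study the \emph{return set}
$$S\ =\ \{g\in\Gamma~|~g\bq\in X\}.$$
Theorem \ref{thm:bell} and the classical Mordell-Lang theorem suggest that $S$ should be a finite union of cosets of subgroups. This is false already for $\Gamma=\ZZ^2$, as one sees by intersecting a parabola with the integer lattice. Ghioca, Tucker and Zieve \cite{GTZ} and Scanlon and Yasufuku \cite{SY} showed how complicated return sets of commuting maps can be, and further questions of higher rank are discussed in \cite{Zh}. We prove that the coset description is nevertheless correct up to a small error, for every finitely generated group, and we determine how large the error can be. Subsets of $\Gamma$ are measured by random walks.

\begin{defn}
A \emph{step distribution} on $\Gamma$ is a finitely supported probability measure $\mu$ whose support generates $\Gamma$ as a group. We write $g_N$ for the product of $N$ independent samples of $\mu$. We call $\mu$ \emph{admissible} if $\PP(g_N=1)>0$ for some $N\ge1$.
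\end{defn}

Every symmetric step distribution is admissible, and so is every one with $\mu(1)>0$. Varieties need not be affine or irreducible, and subvarieties are closed. Our main result is the following.

\begin{thm}\label{thm:main}
Let $Y$ be a variety over a field $K$ of characteristic $0$, let $\Gamma$ be a finitely generated group acting on $Y$ by $K$-automorphisms, let $\bq\in Y(K)$, and let $X$ be a subvariety of $Y$. Then $S=\{g\in\Gamma~|~g\bq\in X\}$ contains a finite union $S_0$ of cosets of subgroups of $\Gamma$ such that
$$\PP(g_N\in S\setminus S_0)\ =\ O(N^{-3/4})$$
for every admissible step distribution. Moreover, there is a normal subgroup $\Gamma_0$ of finite index, independent of $X$, such that each of these subgroups is $\Gamma_0$ or the kernel of a surjection $\Gamma_0\to\ZZ$.
\end{thm}

In \S\ref{sec:cyclic} we check that for $\Gamma=\ZZ$ and $Y$ affine this is Theorem \ref{thm:bell}. The exponent $3/4$ cannot be increased, and neither admissibility nor the hypothesis on the characteristic can be dropped (\S\ref{sec:examples}). Our second result accounts for every contribution of polynomial size.

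\begin{thm}\label{thm:nil}
Let $Y$, $\Gamma$ and $\bq$ be as in Theorem \ref{thm:main}. There is a normal subgroup $\Lambda$ of $\Gamma$, with $\Gamma/\Lambda$ virtually nilpotent, such that for every subvariety $X$, every step distribution and every $A>0$,
$$\PP\big(g_N\bq\in X\ \hbox{ and }\ \Lambda g_N\bq\not\subseteq X\big)\ =\ O(N^{-A}).$$
\end{thm}

Implied constants may depend on all the data except $N$. One consequence is that if $\Lambda\bq$ is Zariski dense, then almost every random orbit meets each proper subvariety only finitely often (Corollary \ref{cor:dense}).

For Zariski dense subgroups of semisimple linear groups, exponential escape from subvarieties has been obtained from random matrix products and from expansion in congruence quotients; see Aoun \cite{Ao} and Lubotzky and Meiri \cite{LM}. Our groups need not be linear, their elements may have unbounded degree, and we assume no expansion.

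The proofs start from Bell's $p$-adic interpolation, in the form given by Poonen \cite{Po}. Its use for whole groups follows Bass and Lubotzky \cite{BL} and Cantat and Xie \cite{CX}, and is recalled in \S\ref{sec:embed}. The main step is in \S\ref{sec:central}. We show that along the orbits of the $c$th term of the lower central series of $\Gamma_0$, the walk becomes equidistributed modulo $p^k$ after about $p^{2k/c}$ steps, up to a logarithm. The reason is that commutators produce small displacements cheaply, an idea taken from the Solovay-Kitaev method (compare \cite{GS}). Large $c$ gives Theorem \ref{thm:nil}. The case $c=2$ reduces Theorem \ref{thm:main} to counting integer points on a $p$-adic analytic hypersurface, which we do in \S\ref{sec:count} by the method of Bombieri and Pila \cite{BP}. The proofs are completed in \S\ref{sec:proof}.

\section{The cyclic case}\label{sec:cyclic}

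Let $\Gamma=\ZZ$ act through the powers of $\sigma$. A coset in $\ZZ$ is a single integer or a two-sided arithmetic progression. So Theorem \ref{thm:bell} says that $S$ is a finite union of cosets, and one can take $S_0=S$.

Conversely, apply Theorem \ref{thm:main} with $\mu(0)=1/2$ and $\mu(\pm1)=1/4$. For each fixed integer $m$,
$$\PP(g_N=m)\ =\ 4^{-N}\binom{2N}{N+m}\ \sim\ (\pi N)^{-1/2}.$$
A subset of $\ZZ$ of probability $O(N^{-3/4})$ is therefore empty. Hence $S=S_0$, which is Theorem \ref{thm:bell}.

\section{Embedding in $\Zp$}\label{sec:embed}

We write $|\cdot|$ for the $p$-adic absolute value and for the maximum norm on $\Qp^n$. Let $\Qp\langle x\rangle$ be the Tate algebra of power series in $x=(x_1,\dots,x_n)$ whose coefficients tend to $0$, with the Gauss norm $\|\cdot\|$ and unit ball $\Zp\langle x\rangle$. It is Noetherian and factorial, and its ideals are closed \cite[\S5.2]{BGR}. The series $F_1^2-pF_2^2$ vanishes at a point of $\Zp^n$ exactly when $F_1$ and $F_2$ both do. Thus the common zeros in $\Zp^n$ of any family of series are the zeros of a single series.

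For a finite set $I$ put $\cM=I\times\Zp^n$. We call the sets $\{i\}\times\Zp^n$ \emph{sheets}. Two points are congruent modulo $p^j$ if they lie on the same sheet and their coordinates are congruent. Let $\cA$ be the Banach algebra of functions on $\cM$ given on each sheet by an element of $\Qp\langle x\rangle$.

\begin{lem}\label{lem:embed}
Let $Y$, $\Gamma$, $\bq$ be as in Theorem \ref{thm:main}. For some odd prime $p$ and some $I$ and $n$, there are an action of $\Gamma$ on $\cM$ and an equivariant embedding $\Gamma\bq\subseteq\cM$ with the following properties.
\begin{enumerate}
\item Each $g\in\Gamma$ maps each sheet onto a sheet by an element of $\Zp\langle x\rangle^n$.
\item The elements that preserve every sheet and are given on each by series congruent to $x$ modulo $p\Zp\langle x\rangle^n$ form a normal subgroup $\Gamma_0$ of finite index.
\item For each subvariety $X$ there is $F\in\cA$ whose zeros in $\Gamma\bq$ are exactly the points of $X\cap\Gamma\bq$.
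\end{enumerate}
\end{lem}

\pf The variety, the point and the action are defined over a finitely generated field $K_0$. The Zariski closure of any subset of $\Gamma\bq$ is then defined over $K_0$. The smooth locus of the closure of $\Gamma\bq$ is dense, open and $\Gamma$-stable, so it contains $\Gamma\bq$. We replace $Y$ by this locus, and $X$ by the closure of $X\cap\Gamma\bq$. The components of $Y$ are now permuted transitively, so they have a common dimension $n$.

Spread $Y$ out to a smooth separated scheme $\mathcal Y$ of finite type over a finitely generated ring $R_0$, with $1/2\in R_0$ and with fraction field $K_0$, so that $\bq$ extends to a section and the generators of $\Gamma$ extend to automorphisms. The relations of $\Gamma$ hold on $\mathcal Y$ because they hold on the generic fibre. By Lech's embedding lemma (\cite{Lech}, \cite[Lemma 3.1]{Bell}), $R_0$ embeds in some $\Zp$, and $p$ is odd.

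Take $I=\mathcal Y(\mathbb F_p)$. Local parameters $t=(t_1,\dots,t_n)$ identify each residue class in $\mathcal Y(\Zp)$ with $(p\Zp)^n$, and putting $t=px$ identifies $\mathcal Y(\Zp)$ with $\cM$. An element of $\Gamma$ is given on a residue class by series in $\Zp[[t]]$ with constant terms in $p\Zp$. In the coordinates $x$ its coefficients are integral, and those of degree $d\ge1$ are divisible by $p^{d-1}$. This proves (1), and shows that the reductions modulo $p$ are affine maps. Reduction is thus a homomorphism from $\Gamma$ to a finite group, and its kernel is $\Gamma_0$. Finally, local equations of $X$, multiplied by a power of $p$, expand as elements of $\Zp[[t]]\subseteq\Zp\langle x\rangle$. This gives (3). \qed

We keep this notation from now on. For $g\in\Gamma_0$ let $U_g$ be the operator $f\mapsto f\circ g$ on $\cA$. Then $\|U_g-1\|\le1/p$. Since $p$ is odd, the operator
$$\xi_g\ =\ \log U_g$$
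is defined, $\|\xi_g\|\le1/p$, and $U_g^z=\exp(z\xi_g)$ for $z\in\ZZ$. The operators $\xi_g^k/k!$ have norm at most $1$ and tend to $0$. This gives the interpolation of Bell and Poonen: for $f\in\cA$ and $h_1,\dots,h_s\in\Gamma_0$, the function
\begin{equation}\label{eq:arc}
(z,x)\ \longmapsto\ f(h_1^{z_1}\cdots h_s^{z_s}x),\qquad z\in\ZZ^s,
\end{equation}
is given on each sheet by an element of $\Qp\langle z,x\rangle$ of norm at most $\|f\|$.

Let $\xi_h(x)\in\Zp^n$ be the vector obtained by applying $\xi_h$ to the coordinate functions and evaluating at $x\in\cM$. It is the derivative of $h^zx$ at $z=0$, and it is a $1$-Lipschitz function of $x$ on each sheet. We have
\begin{equation}\label{eq:disp}
|\xi_h(x)-(hx-x)|\ \le\ p^{-1}|hx-x|.
\end{equation}
Indeed, the first term of the series for $\log U_h$ contributes $hx-x$. The $k$th term contributes $\pm(f(hx)-f(x))/k$, where $f$ is obtained by applying $(U_h-1)^{k-1}$ to the coordinates. Here $\|f\|\le p^{1-k}$, and $p^{1-k}/|k|\le1/p$ for $k\ge2$.

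We also need two facts about zeros. For nonzero $G\in\Qp\langle z_1,\dots,z_s\rangle$, scale $G$ to have norm $1$ and let $\delta(G)$ be the total degree of its reduction modulo $p$. Then $\delta(GG')=\delta(G)+\delta(G')$, and $\delta(G)=0$ only for units. Part (2) below is a case of a theorem of Oesterl\'e \cite{Oe}.

\begin{lem}\label{lem:delta}
\begin{enumerate}
\item If $G\in\Qp\langle z,t\rangle$, then $\delta(G(\cdot,t))$ is bounded as $t$ ranges over the $\Zp$-points with $G(\cdot,t)\ne0$.
\item If $s\ge1$ and $G\in\Qp\langle z_1,\dots,z_s\rangle$ is nonzero, then its zeros in $\Zp^s$ meet at most $\delta(G)p^{k(s-1)}$ classes modulo $p^k$.
\end{enumerate}
\end{lem}

\pf (1) Write $G=\sum_\alpha G_\alpha(t)z^\alpha$. Finitely many $G_\beta$ generate the ideal of all the $G_\alpha$. By the open mapping theorem we can write $G_\alpha=\sum_\beta c_{\alpha\beta}G_\beta$ with $\|c_{\alpha\beta}\|\le C\|G_\alpha\|$. For all but finitely many $\alpha$ this bound is less than $1$, and then $|G_\alpha(t)|<\max_\beta|G_\beta(t)|$ whenever $G(\cdot,t)\neq0$.

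(2) Let $\|G\|=1$, and let $m_a$ be the multiplicity of its reduction at the residue class of $a\in\Zp^s$. In $G(a+pz)$ some coefficient of degree $m_a$ has valuation $m_a$, and all coefficients of higher degree have larger valuation. Hence $\delta(G(a+pz))\le m_a$. The Schwartz-Zippel lemma with multiplicities \cite{DKSS} gives $\sum_{a\bmod p}m_a\le\delta(G)p^{s-1}$. By induction,
$$\sum_{a\bmod p^k}\delta\big(G(a+p^kz)\big)\ \le\ \delta(G)p^{k(s-1)},$$
and a class containing a zero contributes at least $1$. \qed

For $s=1$ this is Strassman's theorem: a nonzero series has finitely many zeros in $\Zp$.

\section{Orbits of the lower central series}\label{sec:central}

Let $\gamma_1=\Gamma_0$ and $\gamma_{c+1}=[\Gamma_0,\gamma_c]$. Throughout this section we fix $c\ge2$ and a step distribution $\mu$, and we put $H=\gamma_c$. This is a normal subgroup of $\Gamma$, and $\Gamma/H$ is virtually nilpotent. Our aim is the following estimate.

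\begin{thm}\label{thm:central}
For every subvariety $X$,
$$\PP\big(g_N\bq\in X\ \hbox{ and }\ Hg_N\bq\not\subseteq X\big)\ =\ O\big((\log N/N)^{c/2}\big).$$
\end{thm}

For $x\in\Gamma\bq$ let $D_x\subseteq\Qp^n$ be the span of the vectors $\xi_h(x)$ with $h\in H$. For $g\in\Gamma$ the Jacobian matrix $J(g,x)$ lies in ${\rm GL}_n(\Zp)$, and
$$\xi_{ghg^{-1}}(gx)\ =\ J(g,x)\,\xi_h(x).$$
Hence the numbers $s=\dim D_x$ and
$$p^{-e}\ =\ \max_{h_1,\dots,h_s\in H}|\xi_{h_1}(x)\wedge\cdots\wedge\xi_{h_s}(x)|$$
are the same for all $x\in\Gamma\bq$. If $s=0$, then $H$ fixes $\Gamma\bq$ pointwise by (\ref{eq:disp}), and the event in Theorem \ref{thm:central} is empty. So we assume $s\ge1$.

A tuple $(h_1,\dots,h_s)$ attaining the maximum is called a \emph{frame} at $x$. It is also a frame at every point of $\Gamma\bq$ congruent to $x$ modulo $p^{e+1}$. We may therefore fix a finite list of tuples that contains a frame at each point of $\Gamma\bq$, and we use only these. Suppose that $y=hx$ with $h\in H$, and that $y\equiv x\pmod{p^j}$. By (\ref{eq:disp}), $y-x$ is congruent modulo $p^{j+1}$ to $\xi_h(x)\in D_x\cap p^j\Zp^n$. For any frame at $x$, Cramer's rule then gives
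\begin{equation}\label{eq:frame}
y-x\ \equiv\ p^{j-e}\sum_{i=1}^s b_i\,\xi_{h_i}(x)\pmod{p^{j+1}}
\end{equation}
with $b_i\in\Zp$. We may take the $b_i$ to be integers with $0\le b_i<p^{e+1}$.

A word in the elements of ${\rm supp}\,\mu$ and their inverses is \emph{balanced} if its exponents sum to $0$. Commutators of words are balanced, so every element of $H$ is represented by a balanced word.

\begin{lem}\label{lem:words}
There is a constant $C$ with the following property. For each $j\ge0$ there is a set $E_j\subseteq H$ of at most $C$ elements, each a balanced word of length at most $Cp^{j/c}$, such that whenever $x\in\Gamma\bq$, $y\in Hx$ and $y\equiv x\pmod{p^j}$, some $w\in E_j$ satisfies $wx\equiv y\pmod{p^{j+1}}$.
\end{lem}

\pf Let $\mathfrak a_d$ be the closed $\Qp$-span of the operators
\begin{equation}\label{eq:bracket}
[\cdots[[\xi_{u_1},\xi_{u_2}],\xi_{u_3}],\dots,\xi_{u_l}],\qquad l\ge d,\quad u_1,\dots,u_l\in\Gamma_0.
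\end{equation}
Then $[\mathfrak a_d,\mathfrak a_{d'}]\subseteq\mathfrak a_{d+d'}$. We first check that $\xi_h\in\mathfrak a_d$ for $h\in\gamma_d$. The Baker-Campbell-Hausdorff series converges for operators of norm at most $1/p$ \cite[Ch.~II, \S8]{Bou}, so the elements $h\in\Gamma_0$ with $\xi_h\in\mathfrak a_d$ form a group. For such an $h$ and for $u\in\Gamma_0$ we have
$$U_u^{-1}U_hU_u\ =\ \exp\big(\exp(-{\rm ad}\,\xi_u)\xi_h\big)\ =\ \exp(\xi_h+\alpha),\qquad\alpha\in\mathfrak a_{d+1}.$$
With $[u,h]=uhu^{-1}h^{-1}$, it follows that $U_{[u,h]}=\exp(-\xi_h)\exp(\xi_h+\alpha)$ has its logarithm in $\mathfrak a_{d+1}$. The assertion follows by induction on $d$.

Next let $\mathfrak b$ be the set of bounded operators $\eta$ with the following property: for each $m$ there is $C_m$ such that, for all large $a$, some $w\in H$ is a balanced word of length at most $C_mp^{a/c}$ and satisfies
$$\|p^{-a}(U_w-1)-\eta\|\ \le\ p^{-m}.$$
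The set $\mathfrak b$ is closed. It is stable under addition (multiply the words) and under multiplication by $p^{\pm1}$ (replace $a$ by $a\pm1$). As the positive integers are dense in $\Zp$, it is a $\Qp$-subspace.

We claim that $\mathfrak b$ contains the operators (\ref{eq:bracket}) with $l\ge c$. Write $a=a_1+\cdots+a_l$ with each $a_i$ equal to $\lfloor a/l\rfloor$ or $\lceil a/l\rceil$, and put
$$w_1=u_1^{p^{a_1}},\qquad w_i=[u_i^{p^{a_i}},w_{i-1}].$$
Then $w_l\in H$ is a balanced word of length $O(p^{a/l})$. We have $p^{-b}(U_u^{p^b}-1)\to\xi_u$ as $b\to\infty$, and
$$U_{[u,w]}-1\ =\ U_w^{-1}U_u^{-1}\,[U_w-1,\,U_u-1].$$
So $p^{-a}(U_{w_l}-1)$ tends to (\ref{eq:bracket}) as $a\to\infty$, which proves the claim. Thus $\xi_h\in\mathfrak a_c\subseteq\mathfrak b$ for every $h\in H$.

Now let $j$ be large. Apply this with $a=j-e$ and $m=e+1$ to the members $h_i$ of each of our finitely many frames. We obtain balanced words $v_i\in H$ of length $O(p^{j/c})$ with
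$$\|U_{v_i}-1-p^{j-e}\xi_{h_i}\|\le p^{-j-1}.$$
Let $E_j$ consist of all the products $v_1^{b_1}\cdots v_s^{b_s}$ with $0\le b_i<p^{e+1}$. Since $2(j-e)\ge j+1$, such a product moves $x$ by $p^{j-e}\sum b_i\xi_{h_i}(x)$ modulo $p^{j+1}$, and (\ref{eq:frame}) gives the conclusion. For each of the finitely many remaining $j$, take $E_j$ to be a set of representatives for the finite group of permutations that $H$ induces on $\cM$ modulo $p^{j+1}$. \qed

For $B\subseteq\cM$, let $\#_kB$ be the number of classes modulo $p^k$ that meet $B$.

\begin{lem}\label{lem:thin}
For each subvariety $X$ there is $C$ such that, for all $k\ge0$ and all $x\in\Gamma\bq$ with $Hx\not\subseteq X$,
$$\#_k(Hx\cap X)\ \le\ Cp^{-k}\,\#_k(Hx).$$
\end{lem}

\pf Let $x'\in Hx$, take a frame at $x'$, and let $\Phi(z)$, for $z\in\Zp^s$, be the interpolation (\ref{eq:arc}) of $h_1^{z_1}\cdots h_s^{z_s}x'$. Its coefficients are integral. So $\Phi$ is $1$-Lipschitz, and for $z,z'\in p^{e+1}\Zp^s$ we have
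\begin{equation}\label{eq:linear}
\Big|\Phi(z')-\Phi(z)-\sum_i(z_i'-z_i)\xi_{h_i}(x')\Big|\ \le\ p^{-e-1}|z'-z|.
\end{equation}
In particular $|\Phi(z')-\Phi(z)|\ge p^{-e}|z'-z|$ for such $z,z'$, whence
\begin{equation}\label{eq:lower}
\#_k(Hx)\ \ge\ p^{s(k-2e-1)}.
\end{equation}

We claim that every $y\in Hx$ with $y\equiv x'\pmod{p^{2e+1}}$ lies in $\Phi(\Zp^s)$. Suppose that $j\ge2e+1$ and that $z\in p^{e+1}\ZZ^s$ satisfies $\Phi(z)\equiv y\pmod{p^j}$; for $j=2e+1$ we can take $z=0$. The point $\Phi(z)$ lies in $Hx$ and is congruent to $x'$ modulo $p^{e+1}$. So our frame is a frame at $\Phi(z)$, and $\xi_{h_i}(\Phi(z))\equiv\xi_{h_i}(x')\pmod{p^{e+1}}$. By (\ref{eq:frame}) and (\ref{eq:linear}) there is $b\in\ZZ^s$ with $\Phi(z+p^{j-e}b)\equiv y\pmod{p^{j+1}}$. Repeating this step and passing to the limit proves the claim.

Let $F$ be as in Lemma \ref{lem:embed}. The series $F\circ\Phi$ is not zero. Otherwise, by the claim, for each $h\in H$ the series $F(h^zx')$ would vanish on $p^{2e+1}\ZZ$, h, and so identically, and we would have $Hx\subseteq X$. Regard $x'$ as a parameter. As there are finitely many frames and sheets, Lemma \ref{lem:delta}(1) bounds $\delta(F\circ\Phi)$ independently of $x$ and $x'$. By the claim and Lemma \ref{lem:delta}(2), the points of $Hx\cap X$ congruent to $x'$ modulo $p^{2e+1}$ meet $O(p^{k(s-1)})$ classes modulo $p^k$. Sum over the boundedly many classes of $x'$ and compare with (\ref{eq:lower}). \qed

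We now turn Lemma \ref{lem:words} into a mixing estimate, by a variant of the comparison of Dirichlet forms in \cite{DSC}.
\vskip 2mm

\noindent{\bf Proof of Theorem \ref{thm:central}.}
For $k\ge1$, the group $\Gamma$ acts on
$$\cZ\ =\ \{(gH,\ g\bq\bmod p^k)~|~g\in\Gamma\},$$
and hence unitarily on $\ell^2(\cZ)$. The fibre of $\cZ\to\Gamma/H$ over $gH$ is the reduction of $Hg\bq$. It lies on one sheet, is preserved by $H$, and has at most $p^{nk}$ elements. Put $M=\sum_g\mu(g)g$, an operator on $\ell^2(\cZ)$.

For $0\le j\le k$, a \emph{$j$-cell} is a nonempty intersection of a fibre with a class modulo $p^j$. Let $P_j\subseteq\ell^2(\cZ)$ consist of the functions constant on $j$-cells, and let $V_j$ be the orthogonal complement of $P_j$ in $P_{j+1}$. These spaces are $\Gamma$-invariant, and $P_0^\perp=V_0\oplus\cdots\oplus V_{k-1}$.

Let $f\in V_j$ be real-valued and let $\zeta\in\cZ$. The function $f$ has mean zero on the $j$-cell of $\zeta$. By Lemma \ref{lem:words}, each of its values on that cell is $f(w\zeta)$ for some $w\in E_j$. Hence $f(\zeta)^2\le\sum_{w\in E_j}(f(w\zeta)-f(\zeta))^2$, and so
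\begin{equation}\label{eq:poincare}
\|f\|^2\ \le\ \sum_{w\in E_j}\|wf-f\|^2\qquad(f\in V_j).
\end{equation}

Put $f_t=M^tf$, and let $\kappa$ be the least positive value of $\mu$. The identity
$$\sum_g\mu(g)\|gf_t-f_{t+1}\|^2\ =\ \|f_t\|^2-\|f_{t+1}\|^2$$
shows that $\sum_{t\ge0}\|gf_t-f_{t+1}\|^2\le\kappa^{-1}\|f\|^2$ for each $g\in{\rm supp}\,\mu$. Note that $\|g^{-1}f_{t+1}-f_t\|=\|gf_t-f_{t+1}\|$. Thus a letter $g$ carries $f_t$ approximately to $f_{t+1}$, and a letter $g^{-1}$ carries $f_{t+1}$ approximately to $f_t$.

Let $w$ be a balanced word of length at most $L$, and let $t\ge L$. Applying the letters of $w$ to $f_t$ one at a time, we end at the index $t$ again. So $\|wf_t-f_t\|$ is bounded by a sum of at most $L$ terms $\|gf_{t+d}-f_{t+d+1}\|$, where the pairs $(g,d)$ do not depend on $t$ and $d\ge-L$. Minkowski's inequality gives
$$\sum_{t\ge L}\|wf_t-f_t\|^2\ \le\ \kappa^{-1}L^2\|f\|^2.$$
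Take $L=\lceil Cp^{k/c}\rceil$, with $C$ as in Lemma \ref{lem:words}, and apply (\ref{eq:poincare}) to each $f_t$. We find $\sum_{t\ge L}\|f_t\|^2\le C\kappa^{-1}L^2\|f\|^2$. Since $\|f_t\|$ is nonincreasing, there is a positive integer $T=O(p^{2k/c})$ such that $M^T$ has norm at most $1/2$ on every $V_j$, and therefore on $P_0^\perp$.

Let $\nu\in\ell^2(\cZ)$ be the law of $(g_NH,\ g_N\bq\bmod p^k)$, and let $\bar\nu$ be its projection to $P_0$, that is, its average along the fibres. As $\nu$ is the image of a point mass under $M^N$,
$$\|\nu-\bar\nu\|\ \le\ 2^{-\lfloor N/T\rfloor}.$$
A finitely generated virtually nilpotent group has polynomial growth. Hence $\nu$ and $\bar\nu$ are supported on $O(N^{d_0}p^{nk})$ points, for a constant $d_0$.

Let $B\subseteq\cZ$ be the image of $\{g~|~g\bq\in X,\ Hg\bq\not\subseteq X\}$. By Lemma \ref{lem:thin}, $B$ occupies a proportion $O(p^{-k})$ of every fibre, so $\bar\nu(B)=O(p^{-k})$. By the Cauchy-Schwarz inequality,
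$$\nu(B)\ =\ O\big(p^{-k}+(N^{d_0}p^{nk})^{1/2}\,2^{-N/T}\big),$$
uniformly in $k$. Choose $k$ maximal with $p^{2k/c}\le\epsilon N/\log N$. The first term is $O((\log N/N)^{c/2})$, and so is the second if the constant $\epsilon>0$ is small enough. \qed

\section{Integer zeros of $p$-adic power series}\label{sec:count}

This section is independent of the group action. Its purpose is to prove the following bound, in which a cube is any translate of $[0,R]^r$.

\begin{prop}\label{prop:count}
Let $r\ge1$ and let $G\in\Qp\langle z_1,\dots,z_r\rangle$ be nonzero. There are finitely many cosets of kernels of surjections $\ZZ^r\to\ZZ$ on which $G$ vanishes, such that every cube of side $R\ge2$ contains $O(R^{r-3/2})$ other integer zeros of $G$. If $r=1$ there are no other integer zeros.
\end{prop}

We use the following known results. By \emph{the box} we mean $\ZZ^2\cap[-R,R]^2$, with $R\ge2$.
\begin{enumerate}
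\item[(A)] (Serre \cite{Se}, Oesterl\'e \cite{Oe}) If an ideal of $\Qp\langle z_1,\dots,z_r\rangle$ has quotient of dimension at most $d$, then its zeros in $\Zp^r$ meet $O(p^{kd})$ classes modulo $p^k$. Taking $p^k$ just larger than $R$, we see that two coprime series have $O(R^{r-2})$ common integer zeros in a cube of side $R$.
\item[(B)] (Denef and van den Dries \cite[\S3]{DD}) If $W\subseteq\Zp^{a}\times\Zp^{b}$ is subanalytic, for instance the zero set of a series in the Tate algebra, then the finite fibres of $W\to\Zp^a$ have bounded cardinality.
\item[(C)] (Bombieri and Pila \cite{BP}) An absolutely irreducible plane curve of degree $d$ over $\QQ$ has $O_{d,\epsilon}(R^{1/d+\epsilon})$ points in the box.
\item[(D)] (Heath-Brown \cite[Theorem 3]{HB}) An absolutely irreducible quadratic in $\ZZ[a,b]$ with nondegenerate quadratic part and coefficients of size at most $R'$ has $O_\epsilon((RR')^\epsilon)$ zeros in the box.
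\item[(E)] (Konyagin \cite{Ko}) If the coefficients of a quadratic $Q\in\ZZ[u]$ have no common factor with the positive integer $m$, then $Q$ has $O(m^{1/2})$ roots modulo $m$.
\end{enumerate}

To obtain the exact exponent we have to remove the $\epsilon$ from (C) when $d=2$.

\begin{lem}\label{lem:conic}
An absolutely irreducible conic over $\QQ$ has $O(R^{1/2})$ points in the box, with an absolute implied constant.
\end{lem}

\pf We may assume that it has five such points. They determine it, so its primitive equation $f\in\ZZ[a,b]$ has coefficients of size $R^{O(1)}$. By (D) we may assume that the quadratic part of $f$ is $\alpha u^2$, where $\alpha$ is a nonzero integer and $u=ia+jb$ with $i,j$ coprime. Say $j\ne0$. Complete $u$ to a unimodular coordinate system $(u,v)$. After changing the sign of $v$ if necessary,
$$f\ =\ Q(u)+mv,\qquad 0<m\le R^{O(1)},$$
where $Q\in\ZZ[u]$ has leading coefficient $\alpha$ and its coefficients have no common factor with $m$. An integer zero of $f$ is determined by $u$, and $Q(u)\equiv0\pmod m$.

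We have $v=\pm a/j+\beta u$ for some $\beta\in\QQ$. For a zero in the box, the number $Q(u)+m\beta u$ therefore lies in $[-mR,mR]$. This confines $u$ to at most two real intervals of length $O((mR)^{1/2})$.

For each prime power $\ell^k$ exactly dividing $m$, the set $\{u~|~|Q(u)|_\ell\le\ell^{-k}\}$ in $\overline{\QQ}_\ell$ is a union of at most two discs, one about each root of $Q$. By the Chinese remainder theorem, the solutions of $Q(u)\equiv0\pmod m$ form at most $2^{\omega(m)}=O(R^{1/2})$ disjoint arithmetic progressions, where $\omega(m)$ is the number of prime factors of $m$. Their total density is $O(m^{-1/2})$ by (E). So each of the two intervals contains $O(R^{1/2})$ solutions. \qed

For a series $G(a,b)$ put
$$\mathcal K(G)\ =\ G_{aa}G_b^2-2G_{ab}G_aG_b+G_{bb}G_a^2,$$
where subscripts denote partial derivatives. This is the Hessian form of $G$ evaluated on the tangent vector $(-G_b,G_a)$. It vanishes along every line on which $G$ vanishes.

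The next lemma uses the determinant method. For $p$-adic counting theorems of this kind see \cite{CCL}; the use of Weierstrass division in place of a parametrisation follows \cite{BN}.

\begin{lem}\label{lem:plane}
Let $G\in\Qp\langle a,b,t\rangle$, where $t$ is a tuple of variables, and write $G^t=G(\cdot,\cdot,t)$. The number of points in the box with $G^t=0$ and $\mathcal K(G^t)\ne0$ is $O(R^{1/2})$, uniformly over all $\Zp$-points $t$.
\end{lem}

\pf We may assume that $G^t\ne0$, and scale it to have norm $1$. By Lemma \ref{lem:delta}, $\delta(G^t)\le\delta$ for an integer $\delta\ge1$ independent of $t$. Put $a'=a-b^{\delta+1}$ and $W=\delta(\delta+1)$. In the coordinates $(a',b)$, the reduction of $G^t$ has degree at most $W$ in $b$, and its leading coefficient is a nonzero constant. By Weierstrass division \cite[\S5.2.1]{BGR}, every element of $\Zp\langle a,b\rangle$ agrees on the zeros of $G^t$ with a sum
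\begin{equation}\label{eq:weier}
\sum_{0\le l<W}b^lf_l(a'),\qquad f_l\in\Zp\langle a'\rangle.
\end{equation}

Fix $d$ so large that $L=\binom{d+2}2$ satisfies $\sum_{i=0}^{L-1}\lfloor i/W\rfloor\ge4dL$, and let $k$ be least with $p^k\ge LR^{1/4}$. Take $L$ zeros of $G^t$ in the box at which $a'$ is congruent modulo $p^k$ to the same integer $a_0$. Form the determinant of the values at these zeros of the $L$ monomials in $a,b$ of degree at most $d$. It is an integer of size at most $L!R^{dL}$.

By (\ref{eq:weier}), each monomial can be expanded on these zeros, with coefficients in $\Zp$, in the functions $b^l(a'-a_0)^j$. For each $j$ there are $W$ such functions, and their values are divisible by $p^{kj}$. By multilinearity, the determinant is divisible by $p^{k\sum_i\lfloor i/W\rfloor}$, hence by $p^{4dLk}>L!R^{dL}$. So it vanishes. It follows that all the zeros in the box with $a'\equiv a_0\pmod{p^k}$ lie on one curve over $\QQ$ of degree at most $d$. Thus the zeros in the box are covered by $O(R^{1/4})$ curves $f=0$, with $f\in\ZZ[a,b]$ irreducible over $\QQ$ and of degree at most $d$.

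If $f$ and $G^t$ have finitely many common zeros in $\Zp^2$, then they have $O(1)$, by (B) with $t$ and the coefficients of $f$ as parameters. Such curves contribute $O(R^{1/4})$ points in all.

Otherwise some irreducible factor of $G^t$ has infinitely many zeros in common with $f$, and so divides $f$. That factor determines $f$ up to a scalar, since distinct irreducible curves meet in a finite set. As $G^t$ has at most $\delta$ irreducible factors, there are at most $\delta$ such curves. If one of them is a line, then $G^t$ vanishes along it by Strassman's theorem, and so does $\mathcal K(G^t)$; it contributes nothing. If it is not absolutely irreducible, its rational points lie on two distinct conjugate components, and there are $O(1)$ of them. In the remaining cases it contributes $O(R^{1/2})$, by Lemma \ref{lem:conic} and (C). \qed

\noindent{\bf Proof of Proposition \ref{prop:count}.}
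For $r=1$ this is Strassman's theorem. Let $r\ge2$. We may assume that $G$ is irreducible and has a zero in $\Zp^r$. Then $G$ does not divide all its first partial derivatives, since otherwise every derivative would vanish at that zero. Say $G$ does not divide $\partial G/\partial z_1$.

Let $u$ range over the vectors $\be_j$ and $\be_j+\be_l$, where $j,l\ge2$ are distinct and $\be_1,\dots,\be_r$ is the standard basis. Let $\mathcal K_u\in\Qp\langle z\rangle$ be the expression $\mathcal K(G)$ formed with the derivatives in the directions $\be_1$ and $u$.

Suppose first that $G$ does not divide some $\mathcal K_u$. By (A), a cube of side $R$ contains $O(R^{r-2})$ integer zeros of $G$ with $\mathcal K_u=0$. The integer points of the cube are covered by $O(R^{r-2})$ sets $\{t+a\be_1+bu\}$, where $t\in\ZZ^r$ is fixed and $(a,b)$ runs over the box. By Lemma \ref{lem:plane}, applied to $G(t+a\be_1+bu)$, each of them contains $O(R^{1/2})$ zeros with $\mathcal K_u\ne0$. This gives the required bound, and no cosets are needed.

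Suppose now that $G$ divides every $\mathcal K_u$. If $\partial G/\partial z_1$ vanishes at all the zeros of $G$ in $\Zp^r$, we are done by (A). If not, then near some zero the equation $G=0$ defines the graph $z_1=\phi(z_2,\dots,z_r)$ of a convergent power series. Implicit differentiation gives
$$\partial_u^2\phi\ =\ -\mathcal K_u/(\partial G/\partial z_1)^3\ =\ 0$$
for all our vectors $u$. So $\phi$ is affine, and $G$ vanishes on a nonempty open subset of an affine hyperplane $\Pi$. After an affine change of coordinates of $\Zp^r$ taking $\Pi$ to a coordinate hyperplane, we see that the equation of $\Pi$ divides $G$. By irreducibility, the integer zeros of $G$ are exactly $\Pi\cap\ZZ^r$. This set is empty or is a coset of a saturated subgroup of rank at most $r-1$. If the rank is $r-1$, it is a coset of the required kind. If it is smaller, the set has $O(R^{r-2})$ points in each cube. \qed

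\section{Proofs of the main results}\label{sec:proof}

\noindent{\bf Proof of Theorem \ref{thm:nil}.}
The Zariski closures $Z_c$ of the sets $\gamma_c\bq$ form a descending chain, so there is $c_0\ge2$ with $Z_c=Z_{c_0}$ for all $c\ge c_0$. Put $\Lambda=\gamma_{c_0}$. Since $\gamma_c$ is normal, the closure of $\gamma_cg\bq$ is $gZ_c$. Hence for $c\ge c_0$ the conditions $\gamma_cg\bq\subseteq X$ and $\Lambda g\bq\subseteq X$ are equivalent. Now apply Theorem \ref{thm:central} with $c\ge c_0$ and $c>2A$. \qed

For Theorem \ref{thm:main} we need to convert a count in cubes into a probability.

\begin{lem}\label{lem:abelian}
Let $\Delta$ be a group with a normal subgroup $V\cong\ZZ^r$ of finite index, where $r\ge1$, and let $\theta>0$. Let $E\subseteq\Delta$, and suppose that for each $g\in\Delta$ the set $\{v\in V~|~vg\in E\}$ has $O(R^{r-\theta})$ points in every cube of side $R\ge2$. Then $\PP(g_N\in E)=O(N^{-\theta/2})$ for every admissible step distribution $\mu$ on $\Delta$.
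\end{lem}

\pf The hypothesis is uniform in $g$, since $V$ has finitely many cosets. Let $\Sigma$ be the monoid generated by ${\rm supp}\,\mu$. It maps onto the finite group $\Delta/V$. By Schreier's lemma, $V$ is generated by elements $ab^{-1}$ with $a,b\in\Sigma$. Choosing $b'\in\Sigma$ with $bb'\in V$, we can write such an element as $(ab')(bb')^{-1}$. So $\Sigma\cap V$ generates $V$, and it contains linearly independent elements $v_1,\dots,v_r$.

By admissibility, $1\in{\rm supp}\,\mu^{*l}$ for some $l\ge1$. Replace each $v_i$ by its $l$th power. Then $v_i$ and $1$ lie in the support of the same convolution power of $\mu$. Hence for some $L$ the support of $\mu^{*L}$ contains all the elements $\sum\varepsilon_iv_i$ of $V$ with $\varepsilon\in\{0,1\}^r$. Write $\mu^{*L}=\alpha\beta+(1-\alpha)\beta'$, where $\alpha>0$, the measure $\beta$ is uniform on these $2^r$ elements, and $\beta'$ is a probability measure.

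Divide the $N$ steps into blocks of length $L$ and a remainder. Sample each block from $\beta$ with probability $\alpha$, and from $\beta'$ otherwise. Outside an event of exponentially small probability, at least $\alpha N/(2L)$ blocks are $\beta$-blocks. Condition on which blocks these are, and on all the other factors.

Move the $\beta$-blocks to the left of the product. Each is thereby conjugated by an element that we have fixed, and $\Delta$ induces only finitely many automorphisms of $V$. So some automorphism $\psi$ occurs for $N'$ of the blocks, where $N'/N$ is bounded below. Condition also on the remaining $\beta$-blocks. Then
$$g_N\ =\ \Big(\sum_{i=1}^rB_i\,\psi(v_i)\Big)g,$$
where $g$ is fixed and the $B_i$ are independent binomial variables with parameters $N'$ and $1/2$.

The probability that $(B_1,\dots,B_r)$ equals a given point at distance $\rho\sqrt{N'}$ from its mean is $O(N^{-r/2}\exp(-\rho))$. Tile $\ZZ^r$ by cubes of side about $\sqrt{N'}$. The map $b\mapsto\sum b_i\psi(v_i)$ sends each tile injectively into a cube of side $O(\sqrt N)$, so each tile contains $O(N^{(r-\theta)/2})$ points for which $g_N\in E$. Summing over the tiles gives $O(N^{-\theta/2})$. \qed

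\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $\Gamma_1\subseteq\Gamma_0$ be the preimage of the torsion subgroup of $\Gamma_0/\gamma_2$. It is normal in $\Gamma$, and $V=\Gamma_0/\Gamma_1\cong\ZZ^r$ for some $r\ge0$. Put
$$S_1\ =\ \{g\in\Gamma~|~\Gamma_1g\bq\subseteq X\}\ \subseteq\ S,$$
and let $F$ be as in Lemma \ref{lem:embed}. Suppose that $\gamma_2g\bq\subseteq X$ and $h\in\Gamma_1$. A positive power of $h$ lies in $\gamma_2$, so the series $F(h^zg\bq)$ has infinitely many zeros and vanishes identically. Thus $g\in S_1$. Theorem \ref{thm:central} with $c=2$ now gives
\begin{equation}\label{eq:S1}
\PP(g_N\in S\setminus S_1)\ =\ O(\log N/N).
\end{equation}

Choose $\tau_1,\dots,\tau_r\in\Gamma_0$ lifting a basis of $V$, and write $\tau^z=\tau_1^{z_1}\cdots\tau_r^{z_r}$. Consider one of the finitely many cosets $\Gamma_0g$. It is the union of the cosets $\Gamma_1\tau^zg$ for $z\in\ZZ^r$. Such a coset lies in $S_1$ if
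$$F(h\tau^zg\bq)=0\quad\hbox{for all }h\in\Gamma_1,$$
and is disjoint from $S_1$ otherwise. By (\ref{eq:arc}) each of these conditions is the vanishing of an element of $\Qp\langle z\rangle$. Together they amount to the vanishing of a single series $G$.

If $G=0$, then $\Gamma_0g\subseteq S$, and we put this coset into $S_0$. If $G\ne0$ and $r=0$, then $\Gamma_0g$ does not meet $S_1$. If $G\ne0$ and $r\ge1$, we put into $S_0$ the preimages in $\Gamma_0g$ of the cosets given by Proposition \ref{prop:count}. They lie in $S_1$, and they are cosets of kernels of surjections $\Gamma_0\to\ZZ$. The set $S_0$ does not depend on $\mu$.

If $r\le1$ then $S_1=S_0$. If $r\ge2$, the image of $S_1\setminus S_0$ in $\Delta=\Gamma/\Gamma_1$ satisfies the hypothesis of Lemma \ref{lem:abelian} with $\theta=3/2$. In either case $\PP(g_N\in S_1\setminus S_0)=O(N^{-3/4})$. With (\ref{eq:S1}), this proves the theorem. \qed

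Bell deduced from Theorem \ref{thm:bell} that a dense orbit of an automorphism of an irreducible affine variety meets each proper subvariety in a finite set. For groups we obtain the following.

\begin{cor}\label{cor:dense}
Let $Y$ be irreducible, and suppose that $\Gamma\bq$ is Zariski dense.
\begin{enumerate}
\item For every proper subvariety $X$ and every admissible step distribution, $\PP(g_N\bq\in X)=O(N^{-1/2})$.
\item Suppose that $\Lambda\bq$ is also dense, with $\Lambda$ as in Theorem \ref{thm:nil}. This holds, for instance, if no subgroup of finite index in $\Gamma$ maps onto $\ZZ$. Then, for every step distribution, almost surely the set $\{N~|~g_N\bq\in X\}$ is finite for all proper subvarieties $X$.
\end{enumerate}
\end{cor}

\pf By irreducibility, the orbit of $\bq$ under a subgroup of finite index is dense. So in (1) no coset of $\Gamma_0$ lies in $S$. Each of the other cosets in $S_0$ has probability $O(N^{-1/2})$, by Lemma \ref{lem:abelian} with $\theta=1$.

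In (2), no set $\Lambda g\bq$ lies in $X$, so $\sum_N\PP(g_N\bq\in X)<\infty$ by Theorem \ref{thm:nil}. Apply the Borel-Cantelli lemma. It is enough to treat the countably many $X$ defined over the field $K_0$ in the proof of Lemma \ref{lem:embed}. Finally, if no subgroup of finite index maps onto $\ZZ$, then $\Gamma/\Lambda$ is finite, and so $\Lambda\bq$ is dense. \qed

\section{Examples}\label{sec:examples}

Our first example shows that the exponent in Theorem \ref{thm:main} is optimal and that admissibility is needed.

\begin{exam}
Let $\ZZ^2$ act on $\bA^2$ by translations, let $\bq=(0,0)$, and let $X$ be the parabola $x=y^2$.
\begin{enumerate}
\item Let $\mu$ be uniform on $\{0,\pm\be_1,\pm\be_2\}$. For every finite union of cosets $S_0\subseteq S$ we have $\liminf N^{3/4}\,\PP(g_N\in S\setminus S_0)>0$.
\item Let $\mu$ be uniform on $\{(1,1),(1,-1)\}$, and let $\Gamma$ be the group generated by its support. Then the conclusion of Theorem \ref{thm:main} fails.
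\end{enumerate}
\end{exam}

\pf In both cases $S=\{(m^2,m)~|~m\in\ZZ\}$. This set contains no infinite coset, so $S_0$ is finite. In (1), the local limit theorem shows that for large $N$ each point within distance $\sqrt N$ of the origin has probability at least a constant times $1/N$, and about $2N^{1/4}$ of these points lie in $S$. In (2), the first coordinate of $g_N$ is $N$ and the second is a simple random walk. For $N=m^2$ the probability that $g_N=(m^2,m)$ is therefore at least a constant times $N^{-1/2}$. \qed

The next example limits how far Theorem \ref{thm:nil} can be improved.

\begin{exam}\label{ex:BS}
Let $\Gamma$ be generated by the maps $x\mapsto2x$ and $x\mapsto x+1$, acting diagonally on $\bA^2$. Let $\bq=(0,1)$ and $X=\{\bq\}$, and let $\mu$ be symmetric. For any choice of $\Lambda$, the probability in Theorem \ref{thm:nil} is at least $\exp(-CN^{1/3})$ for even $N$.
\end{exam}

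\pf The stabiliser of $\bq$ is trivial, and $\Lambda\ne1$ because $\Gamma$ is not virtually nilpotent. So the event in question is $g_N=1$. The lower bound for its probability is known for this solvable group of finite rank \cite{PSC}. \qed

We now give a family of groups of unbounded degree to which Corollary \ref{cor:dense}(2) applies. A polynomial automorphism of $\mathbb C^2$ is of \emph{H\'enon type} if the degrees of its iterates grow exponentially. Free groups of such maps are constructed in \cite{La}.

\begin{exam}
Let $\Gamma\subseteq{\rm Aut}(\bA^2_{\mathbb C})$ be finitely generated, and suppose that it contains a free group of rank two whose nontrivial elements are of H\'enon type. If $\Gamma\bq$ is infinite, then almost every random orbit of $\bq$ meets every curve only finitely often.
\end{exam}

\pf A free group of rank two does not embed in $\Gamma/\Lambda$, so $\Lambda$ contains an element $h$ of H\'enon type. No positive power of $h$ preserves a curve \cite{BS}. The closure $Z$ of $\Lambda\bq$ and all its translates $gZ$ are preserved by $h$, so $\dim Z\ne1$. If $Z$ were finite, with $m$ points, then $h^{m!}$ would fix the infinite set $\Gamma\bq$ pointwise, and hence would preserve a curve. So $Z=\bA^2$. \qed

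Finally, Theorem \ref{thm:main} fails in characteristic $p$. In Lech's example \cite{Lech}, the automorphism $(x,y)\mapsto(tx,(t+1)y)$ over $\mathbb F_p(t)$ sends $(1,1)$ into the line $y=x+1$ exactly at the times $1,p,p^2,\dots$. This set is not a finite union of cosets, so by \S\ref{sec:cyclic} the conclusion cannot hold.

\section{Concluding remarks}

The part of $S$ that Theorem \ref{thm:nil} leaves undescribed, namely the union of the cosets of $\Lambda$ contained in $S$, can be as complicated as an arbitrary Diophantine equation. Indeed, when $\ZZ^r$ acts on $\bA^r$ by translations, the return sets are the sets of integer points of subvarieties.

Unlike the error term in Theorem \ref{thm:main}, the one in Theorem \ref{thm:nil} is probably not optimal. Example \ref{ex:BS} suggests the following question, which we have not been able to answer.

\begin{quest}
Can $O(N^{-A})$ in Theorem \ref{thm:nil} be replaced by $O(\exp(-\epsilon N^{1/3}))$ for some $\epsilon>0$?
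\end{quest}

Our proof gives no rate of this kind, because it does not control the constants in Lemmas \ref{lem:words} and \ref{lem:thin} as $c$ grows. It also depends on the maps acting as $p$-adic isometries, so it does not bear on Bell's question about arbitrary endomorphisms \cite[\S7]{Bell}.

\end{document}
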